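\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\vp}{v_1^{-1}\pi}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{From the adjoint representation to homotopy groups of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

The $v_1$-periodic homotopy groups $\vp_*(X;p)$ of \cite{DM} measure the part of the $p$-primary homotopy of a space $X$ that $K$-theory can see. For a simply-connected compact Lie group and an odd prime, Bousfield \cite{Bous} expressed them in terms of the Adams operations on the primitives $PK^1(X)$; his result is recalled as Theorem \ref{Bousthm}. The last two odd-primary cases to be settled were $(E_8,5)$ and $(E_8,3)$. The following work bears on them directly.
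\begin{itemize}
\item Davis \cite{D} determined both. He computed $\lambda^2$ of the eight fundamental representations with {\tt LiE}, and then used {\tt Maple} to change basis and to reduce presentations with 8 generators and 16 relations.
\item The spectral sequence of Bendersky and Thompson \cite{BT} gives another route to $(E_8,5)$, but takes the Adams operations of \cite{D} as input. See \cite[\S1]{D}.
\item In \cite{Dp}, Davis passed from invariant polynomials to Adams operations for several $p$-compact groups. One of these, by a theorem of Harper given there, is a factor of $E_8$ at 5.
\end{itemize}

In this paper we prove the two main theorems of \cite{D} by hand, starting from the 240 roots. Write $\nu_p(-)$ for the $p$-adic valuation, with $\nu_p(0)=\infty$.

\begin{thm}[Davis]\label{five}
Put $\la m,k\ra_r=\min(\nu_5(m-k)+r,k)$. If $m$ is even, then $\vp_{2m}(E_8;5)$ and $\vp_{2m-1}(E_8;5)$ are $0$. If $m\equiv3$ mod $4$, both are $\Z/5^N$, where
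$$N=\max(\la m,7\ra_4,\la m,11\ra_4,\la m,19\ra_4,\la m,23\ra_4).$$
If $m\equiv1$ mod $4$, then $\vp_{2m}(E_8;5)\approx\Z/5^N\oplus\Z/5$ and $\vp_{2m-1}(E_8;5)\approx\Z/5^{N+1}$, where
$$N=\max(\la m,13\ra_2,\la m,17\ra_2,\la m,29\ra_2).$$
\end{thm}

\begin{thm}[Davis]\label{three}
The group $\vp_i(E_8;3)$ is $0$ for $i\equiv0,3$ mod $4$, and $\vp_{4k+1}(E_8;3)\approx\vp_{4k+2}(E_8;3)\approx\Z/3^N$, where
$$N=\begin{cases}
\min(7+\nu_3(k-9-3^{13}),21)&k\equiv0\text{ mod }9\\
6&k\equiv1\text{ mod }3\\
\min(9+\nu_3(k-11),24)&k\equiv2\text{ mod }9\\
\min(7+\nu_3(k-6-2\cdot3^7),15)&k\equiv3,6\text{ mod }9\\
\min(10+\nu_3(k-14),30)&k\equiv5\text{ mod }9\\
\min(9+\nu_3(k-8),18)&k\equiv8\text{ mod }9.
\end{cases}$$
\end{thm}

The idea is to recognize a basis of $PK^1(E_8)$ by its determinant. Let
$$R=\{1,7,11,13,17,19,23,29\}$$
be the set of exponents of $E_8$. We embed $PK^1(E_8)$ as a lattice in $\Q^R$ so that $\psi^k$ multiplies the $e$th coordinate by $k^e$ and the adjoint representation $a$ becomes $(1,\ldots,1)$. The Jacobian of the fundamental characters is the Weyl denominator. This gives the determinant of the lattice with no further knowledge of those characters, once we know the Jacobian of eight power sums of the roots. At a suitable point, the latter breaks into four $2\times2$ determinants made of Fibonacci and Lucas numbers. This is done in Section \ref{rep}.

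In Section \ref{bases} we compare the result with a Vandermonde determinant. It turns out that, localized at 3,
$$a,\ \psi^2a,\ \psi^4a,\ \psi^8a,\ \psi^{16}a,\ \psi^{32}a,\ \psi^{64}a,\ \psi^3a$$
is a basis. At 5, the classes $\psi^ka$ span a sublattice of index 5, and one further class, $(\nabla a,\nabla a)$, fills the gap. Lagrange interpolation then yields presentations with one generator and at most three relations, and duality handles the odd-dimensional groups. Theorem \ref{five} is deduced in Section \ref{sec5}, and Theorem \ref{three} in Section \ref{sec3}.

Like \cite{D}, we start from the theorems of Bousfield and Hodgkin. Beyond these we use only textbook facts about root systems. No tensor product or exterior power is decomposed, and no result of \cite{D} is used.

Several ingredients have a history. The Jacobian identity is classical (see \cite[\S8]{St}), and its meaning for the Chern character of a Lie group goes back to Atiyah \cite{At}. Watanabe \cite{W} computed that Chern character for groups of low rank. Power sums of the roots of $E_8$ are known to give basic invariants (see \cite{Me}). Correspondingly, Jones, Rumynin, and Thomas \cite{JRT} show that one representation generates $PK^1(E_8)\otimes\Q$ under Adams operations; Proposition \ref{nice} is the refinement of this needed at 3 and 5. Evaluating invariants at eigenvectors of Weyl group elements is a standard device (\cite{Sp}), as is the pairing of invariants by their gradients (\cite{SYS}). The duality in Corollary \ref{dual} is used, in matrix form, in \cite[\S4]{Dp}.

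\section{Root sums and the determinant of $PK^1(E_8)$}\label{rep}

Let $\Lambda$ be the weight lattice of $E_8$, with its unimodular form $(-,-)$, and let $W$ be the Weyl group. We view $R(E_8)=\Z[\Lambda]^W$ as a ring of functions on $V=\Lambda\otimes\C$, a weight $\lambda$ giving the function $\xi\mapsto\exp(\lambda,\xi)$. Its augmentation ideal $I$ consists of the elements vanishing at $0$, and the reduced fundamental characters $\rho_1,\ldots,\rho_8$ form a basis of $I/I^2$.

By Hodgkin's theorem \cite{Hod}, the map $\Sigma E_8\to BE_8$ induces an isomorphism $I/I^2\to PK^{-1}(E_8)$. The operation $\psi^k$ on $K^1$ is $\psi^k/k$ on $K^{-1}$, so that it acts as $k^n$ on $K^1(S^{2n+1})$. Thus we identify $PK^1(E_8)$ with $I/I^2$, where $\psi^k$ sends $\chi(\xi)$ to $\frac1k\chi(k\xi)$.

We need two elements of $I$. With sums running over all roots, they are
$$a=\sum_\alpha(\exp\alpha-1),\qquad
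g=(\nabla a,\nabla a)=\sum_{\alpha,\alpha'}(\alpha,\alpha')\exp(\alpha+\alpha').$$

\begin{prop}\label{det}
There is an embedding $c=(c_e)_{e\in R}:PK^1(E_8)\to\Q^R$ with $c_e(\psi^k\chi)=k^ec_e(\chi)$ and $c_e(a)=1$, such that
\begin{enumerate}
\item[(a)] the determinant $D=\det(c_e(\rho_i))$ has $\nu_3(D)=32$ and $\nu_5(D)=9$;
\item[(b)] $(c_1(g),c_{13}(g),c_{17}(g),c_{29}(g))\equiv(20,19,19,4)$ mod $25\Z_{(5)}$.
\end{enumerate}
\end{prop}

Before the proof, we evaluate some sums over roots. In the standard coordinates for $A_4\times A_4\subset E_8$, the space $V$ consists of the $(x,y)\in\C^5\times\C^5$ with $\sum x_i=\sum y_i=0$, and has the usual bilinear form. The roots are the $20+20+100+100$ functions
$$x_j-x_k,\qquad y_j-y_k,\qquad \pm(x_i+y_j+y_k),\qquad\pm(x_j+x_k-y_i),$$
with indices in $\Z/5$ and $j\ne k$. Let $\zeta=\exp(2\pi\sqrt{-1}/5)$. For $0\ne r\in\Z/5$, put
$$u_r=((\zeta^{ri})_i,0),\qquad w_r=(0,(\zeta^{ri})_i).$$
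These vectors form a basis of $V$ whose only nonzero inner products are $(u_r,u_{-r})=(w_r,w_{-r})=5$.

For $n$ even, define a symmetric multilinear form on $V$ by
$$[\xi_1\cdots\xi_n]=\tfrac1{50}\sum_\alpha\alpha(\xi_1)\cdots\alpha(\xi_n).$$
If $\chi_d$ denotes the part of degree $d$ in the Taylor series of $\chi$, then for odd $e$
\begin{equation}\label{der}
a_{e+1}(\xi)=\tfrac{50}{(e+1)!}[\xi^{e+1}],\qquad
\partial_\eta a_{e+1}(\xi)=\tfrac{50}{e!}[\xi^e\eta].
\end{equation}
The form is invariant under cyclic permutations of the $x_i$ and of the $y_i$. Hence it vanishes on a monomial in the $u$'s and $w$'s unless the subscripts of the $u$'s, and also those of the $w$'s, add up to $0$ mod 5. If $\sum r_i\equiv0$ mod 5, grouping the roots into orbits gives
\begin{equation}\label{sum}
[u_{r_1}\cdots u_{r_n}]=2+\tr(\tau_{r_1}\cdots\tau_{r_n})+\tfrac15\tr(\delta_{r_1}\cdots\delta_{r_n}).
\end{equation}
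Here $\tau_r=\zeta^r+\zeta^{-r}$, $\delta_r=\zeta^r-\zeta^{-r}$, and $\tr$ is the trace from $\Q(\sqrt5)$ to $\Q$. The three terms come from the third, fourth, and first families of roots. With $\varphi=(1+\sqrt5)/2$, we have
$$\tau_1=\varphi^{-1},\qquad\tau_2=-\varphi,\qquad\delta_1^2=-\sqrt5\,\varphi,\qquad\delta_2=\varphi^{-1}\delta_1,$$
$$\tr(\varphi^n)=(-1)^n\tr(\varphi^{-n})=L_n,\qquad\tr(\sqrt5\,\varphi^n)=5F_n,$$
where $L_n$ and $F_n$ are the Lucas and Fibonacci numbers.

For $e\in R$, let $j\in\{1,2,3,4\}$ be its residue mod 5, and put
$$P_e=[u_1^eu_{-e}],\qquad Q_e=\tbinom ej[u_1^{e-j}w_1^jw_{-e}].$$
Then $P_e$ is given by (\ref{sum}), and $Q_1=P_1$ because $[\xi\eta]$ is a multiple of $(\xi,\eta)$. For $e>1$, only the last two families of roots contribute to $Q_e$. They give
$$Q_e=\tbinom ej\bigl(L_{e-j}+\tr(\tau_1^j\tau_j)\bigr),$$
where the trace is $3,1,-3,-11$ for $j=1,2,3,4$. We obtain the following table.
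\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|lr|l|r}
e&P_e&&Q_e&Q_e/P_e\\ \hline
1&2+L_2+F_1&=6&6&1\\
11&2+L_{12}-5^2L_6&=-126&11(L_{10}+3)&-11\\ \hline
7&2-L_6-5L_3&=-36&21(L_5+1)&-7\\
17&2-L_{16}+5^4F_8&=10920&136(L_{15}+1)&17\\ \hline
13&2-L_{12}-5^3F_6&=-1320&286(L_{10}-3)&-26\\
23&2-L_{22}+5^5L_{11}&=582274&1771(L_{20}-3)&46\\ \hline
19&2+L_{20}+5^4L_{10}&=92004&3876(L_{15}-11)&57\\
29&2+L_{30}-5^7F_{15}&=-45795750&23751(L_{25}-11)&-87
\end{array}
\end{equation}

\begin{proof}[Proof of Proposition \ref{det}]
(a) Let $J$ be the Jacobian of the polynomials $a_{e+1}$, $e\in R$, in orthonormal coordinates. We evaluate it at $\xi=u_1+\epsilon w_1$ for small $\epsilon>0$. Both $[\xi^eu_r]$ and $[\xi^ew_r]$ vanish unless $r\equiv-e$, in which case they are $P_e+O(\epsilon)$ and $Q_e\epsilon^j+O(\epsilon^{j+1})$. So, in the basis $\{u_r,w_r\}$, the Jacobian matrix consists of four $2\times2$ blocks, one for each $j$. The determinant of this basis has absolute value $5^4$. By (\ref{der}) and the last column of (\ref{table}),
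$$|J(\xi)|=5^{-4}\cdot12\cdot24\cdot72\cdot144\cdot\prod_{e\in R}\frac{50|P_e|}{e!}\cdot\epsilon^{10}(1+O(\epsilon)).$$

In particular $J\ne0$. The $a_{e+1}$ are thus algebraically independent invariants whose degrees are those of $W$, and so they generate its ring of rational invariant polynomials (\cite[Ch.~3]{Hum}). For $\chi\in I$, define $c_e(\chi)$ by $\chi_{e+1}\equiv c_e(\chi)a_{e+1}$ modulo decomposable invariants. Then $c$ kills $I^2$, and $c_e(a)=1$ and $c_e\psi^k=k^ec_e$.

The Jacobian of $\rho_1,\ldots,\rho_8$, taken along the simple roots, is an anti-invariant element of $\Z[\Lambda]$. Its highest weight is the sum of the fundamental weights, and this occurs with coefficient 1. It is therefore the Weyl denominator $\prod_{\alpha>0}2\sinh(\alpha/2)$. The simple roots form a basis of determinant $\pm1$, so the chain rule gives, in lowest degree,
$$D\cdot J=\pm\prod_{\alpha>0}\alpha.$$
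Hence $D\ne0$ and $c$ is injective. Since $\prod_{j<k}|\zeta^j-\zeta^k|^2=5^5$ and $\prod_{j<k}|\zeta^j+\zeta^k|=1$, the right side has absolute value $5^5\epsilon^{10}(1+O(\epsilon))$ at $\xi$. We conclude that
$$|D|=\frac{5^9\prod e!}{50^8\cdot12\cdot24\cdot72\cdot144\cdot\prod|P_e|}.$$
The exponents of 3 and 5 are $47$ and $21$ in $\prod e!$, and are $9$ and $5$ in $\prod P_e$. Thus $\nu_3(D)=47-6-9=32$ and $\nu_5(D)=9+21-16-5=9$.

(b) By the Leibniz rule, $(\nabla a_d,\nabla a_{d'})$ is decomposable whenever $a_d$ is. Also $a_2(\xi)=30(\xi,\xi)$, so $(\nabla a_2,\nabla a_d)=60d\,a_d$. Hence $c_1(g)=120$ and, modulo decomposables,
\begin{align*}
g_{14}&\equiv1680\,a_{14}+(\nabla a_8,\nabla a_8),\\
g_{18}&\equiv2160\,a_{18}+2(\nabla a_8,\nabla a_{12}),\\
g_{30}&\equiv3600\,a_{30}+2\textstyle\sum_{e=7,11,13}(\nabla a_{e+1},\nabla a_{31-e}).
\end{align*}
An element of $W$ multiplies $u_1$ by $\zeta$, so all the generators except $a_{20}$ and $a_{30}$ vanish at $u_1$. Consequently decomposables of degree 30 vanish at $u_1$, and those of degrees 14 and 18 vanish there to second order. We can therefore find $c_{13}(g)$, $c_{17}(g)$, and $c_{29}(g)$ by evaluating $\partial_{u_2}g_{14}$, $\partial_{u_3}g_{18}$, and $g_{30}$ at $u_1$, and dividing by the same quantities for $a$.

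By (\ref{der}),
$$\nabla a_{e+1}(u_1)=\tfrac{10}{e!}P_eu_e,\qquad
\partial_\eta\partial_{\eta'}a_{e+1}(u_1)=\tfrac{50}{(e-1)!}[u_1^{e-1}\eta\eta'].$$
By (\ref{sum}), $[u_1^6u_2^2]=2+L_4+5L_2=24$ and $[u_1^{10}u_2u_3]=2+L_8-25L_4=-126$. Hence
\begin{align*}
c_{13}(g)&=1680+\tfrac{20}{P_{13}}\tbinom{13}7P_7[u_1^6u_2^2]=24144,\\
c_{17}(g)&=2160+\tfrac{20}{P_{17}}\Bigl(\tbinom{17}7P_7[u_1^{10}u_2u_3]+\tbinom{17}{11}P_{11}P_7\Bigr)=266544,\\
c_{29}(g)&=3600+\tfrac{20}{P_{29}}\textstyle\sum_{e=7,11,13}\tbinom{30}eP_eP_{30-e}.
\end{align*}
In the last line, $P_{29}=-5^3\cdot366366$, and the three binomial coefficients are $25$ times $81432$, $2185092$, and $4790394$. As $25$ divides $P_{13}P_{17}$, we get
$$c_{29}(g)\equiv-\tfrac4{16}\bigl(7\cdot11+17\cdot(-4)\bigr)\equiv4\quad\text{mod }25.\qedhere$$
\end{proof}

\section{Bases for $PK^1(E_8)$ and its dual at 3 and 5}\label{bases}

From now on $p$ is 3 or 5, $\nu=\nu_p$, and $M\subset\Q_p^R$ is the image under $c$ of $PK^1(E_8)\otimes\Z_p$, where $\Z_p$ denotes the $p$-adic integers. Since 2 generates $(\Z/p^2)^\times$, the number $\nu(2^i-2^j)$ is $1+\nu(i-j)$ if $p-1$ divides $i-j$, and is $0$ otherwise.

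For $S\subset R$, we regard $\Q_p^S$ as a ring under coordinatewise multiplication. Then $a$ is the identity element, while $\psi^2$ and $\psi^p$ are multiplication by
$$t=(2^e)_{e\in S}\quad\text{and}\quad\theta=(p^e)_{e\in S}.$$
Call a lattice $A\subset\Q_p^S$ \emph{stable} if $t$ and $\theta$ carry it into itself. Its dual $A^*$ under the pairing $x\cdot y=\sum x_ey_e$ is then stable too. Write $A\simeq A'$ if $A'=\mu A$ for some invertible $\mu\in\Q_p^S$. Let $d(A)$ be the valuation of the determinant of a basis of $A$. We have
$$d(A^*)=-d(A),\qquad d(\mu A)=d(A)+\textstyle\sum\nu(\mu_e),$$
and an inclusion of lattices with the same $d$ is an equality.

With $n=|S|$, put
$$\Delta_e=\prod_{f\in S-\{e\}}(2^e-2^f),\qquad\sigma(y)=\sum_{e\in S}y_e/\Delta_e.$$
By Lagrange interpolation, $\sigma(y)$ is the coefficient of $t^{n-1}$ when $y$ is written in the basis $1,t,\ldots,t^{n-1}$. The Vandermonde determinant of this basis has valuation $\frac12\sum\nu(\Delta_e)$.

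Let $R^+=\{1,13,17,29\}$ and $R^-=\{7,11,19,23\}$. When $(p,S)$ is $(3,R)$ or $(5,R^+)$, define
$$B=\text{the $\Z_p$-span of }1,t,\ldots,t^{n-2},\theta,\qquad
\beta=\frac{\sigma(t\theta)}{\sigma(\theta)},\qquad\gamma=\frac{\sigma(\theta^2)}{\sigma(\theta)}.$$
Then $d(B)=\frac12\sum\nu(\Delta_e)+\nu(\sigma(\theta))$.

For $(3,R)$, the valuation of $\Delta_e$ is 11 if $e=1,11,19,29$, and is 10 otherwise. So $\nu(3^e/\Delta_e)$ is $-10$ for $e=1$, is $-3$ for $e=7$, and is nonnegative for $e>7$. In $\sigma((t-2)\theta)$ and $\sigma((\theta-3)\theta)$, the term $e=1$ is zero and the term $e=7$ has the least valuation. For $(5,R^+)$, every $\nu(\Delta_e)$ is 3. We obtain
\begin{equation}\label{data}
\begin{array}{c|cccc}
(p,S)&\nu(\sigma(\theta))&d(B)&\nu(\beta-2)&\nu(\gamma-p)\\ \hline
(3,R)&-10&32&9&8\\
(5,R^+)&-2&4&13&13.
\end{array}
\end{equation}

\begin{prop}\label{nice}
{\rm(a)} If $p=3$, then $M=B$ and $M^*\simeq B$.

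{\rm(b)} If $p=5$, then $M=M^+\oplus M^-$ with $M^\pm\subset\Q_5^{R^\pm}$. We have $M^-=\Z_5[t]\simeq(M^-)^*$ and $(M^+)^*\simeq B$. The lattice $M^+$ lies in $\Z_5^{R^+}$, contains $B$ with index $5$, and is mapped onto $(\Z/5)^2$ by $y\mapsto(y_1,y_{13})$.

In particular, $B$ is stable in both cases.
\end{prop}

\begin{proof}
(a) Since $M$ is stable and contains 1, it contains $B$. By Proposition \ref{det}, $d(M)=32=d(B)$, so $M=B$.

Let $\mu_e=(2^e-\beta)/\Delta_e$. Then $\mu\cdot y=\sigma((t-\beta)y)$, which is 1 for $y=t^6$ and 0 on the other basis elements of $B$. Hence $\mu\in M^*$, and so $\mu B\subset M^*$. Since $\nu(2^e-\beta)=\nu(2^e-2)$ for $e>1$, we have $\sum\nu(\mu_e)=9+\nu(\Delta_1)-84=-64$. Thus $d(\mu B)=-32=d(M^*)$, and $M^*=\mu B$.

(b) Mod 5, the coordinates of $t$ are 2 on $R^+$ and 3 on $R^-$. The two projections therefore lie in $\Z_5[t]$, and $M$ splits. The summand $M^-$ contains $1,t,t^2,t^3$, whose determinant has valuation 6. The summand $M^+$ contains $1,t,\theta$, and $y=(c_e(g))_{e\in R^+}$. As $\theta\equiv(5,0,0,0)$ mod $5^{13}$, the determinant of these four is congruent mod $5^{13}$ to
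$$\pm5\bigl((2^{17}-2^{13})(y_{29}-y_{13})-(2^{29}-2^{13})(y_{17}-y_{13})\bigr),$$
which has valuation 3 by Proposition \ref{det}(b). Since $d(M)=9=6+3$, both sets are bases. The last three assertions about $M^+$ follow, because $d(B)=4$ and $(y_1,y_{13})\equiv(0,4)$ mod 5.

For $S=R^-$, the element $\mu=(1/\Delta_e)$ lies in $(M^-)^*$, and $d(\mu M^-)=6-12=-6$. Hence $(M^-)^*=\mu M^-$. For $S=R^+$, take $\mu=\frac1{25}(-10,13,-4,1)$. Mod 25, the basis of $M^+$ is
$$(1,1,1,1),\quad(2,17,22,12),\quad(5,0,0,0),\quad(20,19,19,4),$$
and $\mu$ pairs integrally with each of these. So $\mu B\subset(M^+)^*$, and $d(\mu B)=4-7=-3$ forces equality.
\end{proof}

\section{Determination of $\vp_*(E_8;5)$}\label{sec5}

We use the following case of \cite[9.2]{Bous}.

\begin{thm}[Bousfield]\label{Bousthm}
Let $X$ be a simply-connected compact Lie group, $p$ an odd prime, and $r$ a generator of $(\Z/p^2)^\times$. Then $\vp_{2m}(X;p)$ and $\vp_{2m-1}(X;p)$ are Pontryagin dual, respectively, to the cokernel and the kernel of $\psi^r-r^m$ acting on $PK^1(X;\Z_p)/\im(\psi^p)$.
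\end{thm}

Put $s=2^m$. For a stable lattice $A$, let
$$C_m(A)=A/(\theta A+(t-s)A).$$
If $A\simeq A'$, then $C_m(A)\approx C_m(A')$.

\begin{cor}\label{dual}
For $p=3$ and $5$, we have $\vp_{2m}(E_8;p)\approx C_m(M)$ and $\vp_{2m-1}(E_8;p)\approx C_m(M^*)$. These groups have the same order, and they vanish if $m$ is even.
\end{cor}

\begin{proof}
The finite groups $M/\theta M$ and $M^*/\theta M^*$ are paired perfectly into $\Q_p/\Z_p$ by $x\cdot(\theta^{-1}y)$, and $t-s$ is self-adjoint. So the dual of its kernel on the first group is its cokernel on the second. The kernel and cokernel on the first group have the same order. If $m$ is even, the determinant of $t-s$ is a unit.
\end{proof}

The groups, and the values claimed for them, are periodic in $m$. We may therefore assume that $m$ is odd and greater than 29. For $T\subset R$ and $e\in T$, put
\begin{equation}\label{hz}
h=\prod_{f\in T}(s-2^f),\qquad z_e=p^e\prod_{f\in T-\{e\}}\frac{s-2^f}{2^e-2^f}.
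\end{equation}

\begin{prop}\label{rels}
{\rm(a)} With $p=5$ and $T=R^-$, we have $C_m(M^-)\approx\Z_5/(h,\sum z_e)$.

{\rm(b)} With $(p,S)=(3,R)$ or $(5,R^+)$, and $T=S-\{1\}$, we have $C_m(B)\approx\Z_p/(r_0,r_1,r_2)$, where
$$r_0=h+\sigma(\theta)^{-1}\sum_{e\in T}z_e,\qquad
r_1=\sum_{e\in T}(2^e-\beta)z_e,\qquad
r_2=\sum_{e\in T}(p^e-\gamma)z_e.$$
\end{prop}

\begin{proof}
Let $H(X)=\prod_{f\in T}(X-2^f)$, so that $h=H(s)$. In (a), $M^-=\Z_5[t]\approx\Z_5[X]/(H)$, and the interpolation polynomial representing $\theta$ has value $\sum z_e$ at $s$.

In (b), the submodule $\theta B+(t-s)B$ is spanned by $\theta$, $t\theta$, $\theta^2$, and the $(t-s)t^i$ with $0\le i\le n-2$. Define a linear map $\ell:B\to\Z_p$ by $\ell(t^i)=s^i$ for $0\le i\le n-2$, and $\ell(\theta)=0$. Its kernel is spanned by $\theta$ and the $(t-s)t^i$ with $i\le n-3$. Hence
$$C_m(B)\approx\Z_p/\bigl(s^{n-1}-\ell(t^{n-1}),\ \ell(t\theta),\ \ell(\theta^2)\bigr).$$
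For $y\in B$, the element $y-\frac{\sigma(y)}{\sigma(\theta)}\theta$ is a polynomial in $t$ of degree at most $n-2$, whose value at $s$ is $\ell(y)$. Interpolating at the $n-1$ points $2^e$, $e\in T$, gives
$$\ell(y)=\sum_{e\in T}\Bigl(\frac{y_e}{p^e}-\frac{\sigma(y)}{\sigma(\theta)}\Bigr)z_e.$$
Thus $\ell(t\theta)=r_1$ and $\ell(\theta^2)=r_2$. Since $H$ is monic of degree $n-1$, the first relation equals $H(s)-\ell(H(t))=r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
If $m\equiv3$ mod 4, then $t-s$ is invertible on $M^+$ and its dual, and we take $T=R^-$. If $m\equiv1$ mod 4, it is invertible on $M^-$ and its dual, and we take $T=\{13,17,29\}$. Choose $f\in T$ with $\nu(m-f)$ maximal. The elements of $T$ are distinct mod 5, so $\nu(m-e)=0$ for the other $e\in T$, and the maximum in the theorem is attained at $f$. Moreover
$$\nu(h)=|T|+\nu(m-f),\qquad\nu(z_f)=f,\qquad\nu(z_e)=e+\nu(m-f)>\nu(h)\quad(e\ne f).$$

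For $m\equiv3$ mod 4, Propositions \ref{nice} and \ref{rels} show that both groups are $\Z_5/(h,z_f)$. This is $\Z/5^N$ with $N=\la m,f\ra_4$.

For $m\equiv1$ mod 4, all three $r_i$ lie in the ideal $(h,5z_f)$. Modulo 5 times this ideal, (\ref{data}) gives $r_0\equiv h$ and $r_2\equiv-5z_f$. Hence
$$\vp_{2m-1}(E_8;5)\approx C_m(B)\approx\Z_5/(h,5z_f)=\Z/5^{N+1},\qquad N=\la m,f\ra_2.$$
The group $\vp_{2m}(E_8;5)\approx C_m(M^+)$ has the same order. The image of $C_m(B)$ in it is a cyclic subgroup of index at most 5. It is not itself cyclic, because the surjection $M^+\to(\Z/5)^2$ of Proposition \ref{nice} kills $\theta M^+$ and $(t-s)M^+$. So it is $\Z/5^N\oplus\Z/5$.
\end{proof}

\section{Calculation of $\vp_*(E_8;3)$}\label{sec3}

In this section we prove Theorem \ref{three}. Let $m=2k+1$ and $T=R-\{1\}$. By Corollary \ref{dual} and Propositions \ref{nice} and \ref{rels}, both $\vp_{4k+1}(E_8;3)$ and $\vp_{4k+2}(E_8;3)$ are $\Z/3^N$, where $N=\min\nu(r_i)$. Let $q=\min\nu(z_e)$. We first find $q$, and then show that $N=q+1$ outside two congruence classes of $k$.

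Write $x\sim y$ if $x/y\in1+3\Z_3$. For distinct odd $i$ and $j$ we have $2^i-2^j\sim3(i-j)$, so (\ref{hz}) gives
\begin{equation}\label{sim}
z_e\sim3^e\prod_{f\in T-\{e\}}\frac{m-f}{e-f}.
\end{equation}
Therefore $\nu(z_7)=5+\sum_{f\in T-\{7\}}\nu(m-f)$, and
\begin{equation}\label{diff}
\nu(z_e)-\nu(z_7)=b_e+\nu(m-7)-\nu(m-e),
\end{equation}
where $b_e=2,6,9,12,15,20$ for $e=11,13,17,19,23,29$. In particular, $\nu(z_e)<\nu(z_7)$ is possible only if $m\equiv e$ mod 27. The elements of $T$ are distinct mod 27, so this congruence holds for at most one $e$, and for that $e$ we have $z_e\sim3^e$. Thus $q=\min(\nu(z_7),e)$ if there is such an $e$, and $q=\nu(z_7)$ otherwise. This gives the following values.
\begin{equation}\label{qtab}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l}
k\text{ mod }9&\nu(z_7)&q\\ \hline
1,4,7&5&5\\
3&7&7\\
6&6+\nu(k-6)&\min(6+\nu(k-6),13)\\
0&6+\nu(k-9)&\min(6+\nu(k-9),19)\\
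8&8+\nu(k-8)&\min(8+\nu(k-8),17)\\
2&8+\nu(k-11)&\min(8+\nu(k-11),23)\\
5&7+\nu(k-5)+\nu(k-14)&\min(9+\nu(k-14),29)
\end{array}
\end{equation}
For the last row, note that either $\nu(k-5)=2$, or else $m\equiv11$ mod 27, in which case $q=11=9+\nu(k-14)$.

Now consider the relations. We have $h=(s-2^7)\,3^{-7}z_7\prod_{f\in T-\{7\}}(2^7-2^f)$, and the last product has valuation 8. Hence $\nu(r_0)\ge q+2$. Replace $r_1$ by $r_1'=r_1+42r_2$. By (\ref{data}),
\begin{equation}\label{mod}
r_2\equiv-3\sum z_e,\qquad r_1'\equiv\sum(2^e-2^7)z_e\qquad\text{mod }3^{q+3}.
\end{equation}
The coefficient $2^e-2^7$ is congruent to 3 mod 9 for $e=11,17,23,29$, and has valuation exactly 2 for $e=13,19$. Let $\bar z_e$ be the class of $z_e/3^q$ mod 3. It follows that $N=q+1$ unless
\begin{equation}\label{exc}
\sum_{e\in T}\bar z_e=0\quad\text{and}\quad\bar z_7+\bar z_{13}+\bar z_{19}=0.
\end{equation}

If $\bar z_7=0$, then exactly one $\bar z_e$ is nonzero, and (\ref{exc}) fails. By (\ref{diff}), at most one of $\bar z_{13}$ and $\bar z_{19}$ is nonzero. So (\ref{exc}) requires $z_7\sim-z_f$ for $f=13$ or $19$.

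Suppose conversely that $z_7\sim-z_f$ for such an $f$. Then (\ref{diff}) shows that $m\equiv f$ mod 27, so that $q=f$, and that every other $z_e$ is divisible by $3^{q+3}$. By (\ref{mod}), $\nu(r_2)\ge q+2$ and $\nu(r_1')=q+2$. Hence $N=f+2$.

It remains to see when this happens. For $m\equiv1$ mod 3, the factors of (\ref{sim}) for $z_7$ indexed by $11,17,23,29$ are all $\sim1$, so
$$z_7\sim3^7\,\frac{(m-13)(m-19)}{72}\sim-3^5(k-6)(k-9).$$
If $m\equiv13$ mod 27, then $z_7\sim3^6(k-6)$ and $z_{13}\sim3^{13}$. If $m\equiv19$ mod 27, then $z_7\sim-3^6(k-9)$ and $z_{19}\sim3^{19}$. Thus $N=q+1$, with $q$ given by (\ref{qtab}), except that
$$N=15\ \text{ if }k\equiv6+2\cdot3^7\text{ mod }3^8,\qquad
N=21\ \text{ if }k\equiv9+3^{13}\text{ mod }3^{14}.$$
For $k\equiv3,6$ mod 9, these values combine to $\min(7+\nu(k-6-2\cdot3^7),15)$. For $k\equiv0$ mod 9, they combine to $\min(7+\nu(k-9-3^{13}),21)$. The other cases of Theorem \ref{three} are read directly from (\ref{qtab}). This completes the proof.\qed

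\end{document}
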